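# Exact non-equilibrium DC shot noise at a non-Abelian quantum Hall point contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point contact in the anti-Pfaffian state at $\nu=5/2$ backscatters non-Abelian quasiparticles of charge $e/4$. We compute the zero-temperature DC shot noise, and all higher cumulants of the transferred charge, for any backscattering strength and any tunneling matrix. The contact conserves a charge bilinear in the edge currents, which forces the cumulant generating function to obey linear differential equations. Their solution is an elliptic integral, and gives $\langle I^2\rangle=(e/4)(VG-I)$. The charge seen in the noise crosses over from $e/4$ to $e$, or to $e/3$ on a $7/3$ plateau when only one quasiparticle species tunnels.

---

The anti-Pfaffian state [1,2] is a leading candidate for the quantum Hall plateau at $\nu=5/2$. Its elementary quasiparticles have charge $e/4$ and non-Abelian statistics. Evidence for this charge comes from the shot noise and the tunneling current at a point contact [3,4]. Quasiparticle tunneling is a relevant perturbation, however, so the lowest-order formulas used to interpret such data fail as the voltage is lowered.

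For Laughlin edges the whole crossover is known. Fendley, Ludwig and Saleur [5] derived the zero-temperature noise from the exact $S$ matrix,

$$\langle I^2\rangle=\frac{\nu e}{2(1-\nu)}\,(VG-I),\qquad G=\partial_V I, \tag{1}$$

and suggested that such a relation might hold in other models. Their approach has been extended to finite temperature [6], to all cumulants [7,8], and, for the current, to non-integer $1/\nu$ [9]. These solutions concern Abelian quasiparticles. Non-Abelian contacts have been bosonized [10] and analyzed near their fixed points [2,10–13], and the current through a Pfaffian contact has been found numerically [14]. We know of no exact result for their noise across the crossover. Here we obtain the noise and all higher cumulants for the anti-Pfaffian, and show that a relation of the form (1) holds.

Our approach uses no $S$ matrix. We construct one conserved charge and examine how it acts on long-wavelength edge excitations. This gives differential equations for the cumulant generating function, and a free-fermion limit selects their solution. The derivation holds to all orders in the backscattering. It uses the standard derivative expansion of field theory, and is not a rigorous construction of the steady state. The resulting series converges at weak backscattering, and we reach strong backscattering by continuing its sum along the real axis.

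We first bosonize the contact, setting $\hbar=1$. At its disorder-dominated fixed point the edge consists of a charged boson and a neutral $SU(2)_2$ theory [1,2]. The $e/4$ quasiparticle is a doublet of dimension $1/4$. The general operator $\mathcal T$ moving it across the contact thus has dimension $1/2$ and is specified by a complex $2\times2$ matrix. Independent $SU(2)$ rotations of the two edges, and a shift of the charged boson, bring this matrix to ${\rm diag}(\gamma_1,\gamma_2)$ with $\gamma_i\ge0$.

We keep these terms and no others. We omit the marginal tunneling of neutral fermions, and the tunneling of charge $e/2$, which also has dimension $1/2$. The latter is expected to have a smaller amplitude [14]. It is not generated, because $\mathcal T(t)\mathcal T(0)\sim t^{-1/2}$ is integrable.

The $SU(2)_2$ doublet is an Ising field $\sigma$ times a vertex operator. For a diagonal matrix both edges carry the same labels, so signs in this decomposition appear squared. Ref. [10] shows that the correlators of $\sigma_{\rm top}\sigma_{\rm bottom}$ are those of $S^+e^{i\phi_\sigma}+S^-e^{-i\phi_\sigma}$, where $S$ is an auxiliary spin $1/2$ and $e^{i\phi_\sigma}$ has dimension $1/8$. Hence

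$$\mathcal T=(S^+e^{i\phi_\sigma}+S^-e^{-i\phi_\sigma})\,e^{i\phi_c}\,(\gamma_1e^{i\varphi_0}+\gamma_2e^{-i\varphi_0}), \tag{2}$$

where the charged factor $e^{i\phi_c}$ also has dimension $1/8$. Define $\varphi_{1,2}=\phi_\sigma\pm\phi_c$. Then $\varphi_0,\varphi_1,\varphi_2$ are independent chiral bosons, each with $\langle e^{i\varphi(t)}e^{-i\varphi(0)}\rangle=(it+0)^{-1/2}$.

At voltage $V$ the interaction is $\mathcal Te^{-ivt}+{\rm h.c.}$, with $v=eV/4$. We write it as

$$H_B=S^+[\psi_1(\xi_1)+\psi_2(\xi_2)]+{\rm h.c.},\qquad \psi_j(\xi)=e^{-iu_jt}\,e^{i\varphi_j}\,\xi\cdot\chi. \tag{3}$$

Here $\chi=(e^{i\varphi_0},e^{-i\varphi_0})$, $\xi_1=(\gamma_1,\gamma_2)$, $\xi_2=(\gamma_2,\gamma_1)$, and $u_{1,2}=\epsilon\pm v$. The Hall device has $\epsilon=0$, but it is essential to keep $\epsilon$ as an auxiliary variable, with $|\epsilon|<v$. The contact is characterized by a crossover scale and one pure number:

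$$T_B=2\pi(\gamma_1^2+\gamma_2^2),\qquad x=1-s=\frac{4\gamma_1^2\gamma_2^2}{(\gamma_1^2+\gamma_2^2)^2}. \tag{4}$$

Both species tunnel equally when $x=1$, and only one tunnels when $x=0$.

Let $J_j$ be the current under which $e^{i\varphi_j}$ has unit charge, for $j=1,2$. The field $\chi$ is the doublet of an $SU(2)_1$ current $\vec J$, which acts on $\xi$ by the Pauli matrices. We denote the integrated currents by $Q_j$ and $\vec Q$. The cocycle $(-1)^{Q_z}$ in $J^\pm$ takes the same value at every $S^+$ vertex, and so drops out.

The number of quasiparticles transferred, $n$, is the change in $\hat n=Q_1-Q_2$. If $U$ is the time-ordered exponential of $H_B$ over a time $t$, then

$$\langle e^{\lambda n}\rangle=\langle W\rangle\sim e^{tF(\lambda)},\qquad W=e^{-\lambda\hat n/2}\,U^\dagger e^{\lambda\hat n}U\,e^{-\lambda\hat n/2}. \tag{5}$$

The backscattered current is $I_B=(e/4)F'(0)$, and the noise is $\langle I^2\rangle=(e/4)^2F''(0)$. The half-filled level transmits $I=I_0-I_B$, with $I_0=e^2V/2h$. The only ultraviolet divergence is a c-number phase, which cancels in $W$.

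We now construct the conserved charge. The bosonic equations of motion are

$$\pi:\!J_je^{i\varphi_j}\!:\;=-i\partial_te^{i\varphi_j},\qquad \pi:\!\vec J\,\xi\cdot\chi\!:\;=-i\partial_t(\vec\sigma\xi)\cdot\chi .$$

The second follows from its $z$ component by $SU(2)$ covariance. Let $N_j=2\xi_j\xi_j^T/|\xi_j|^2-1=\vec n_j\cdot\vec\sigma$, so that $N_j\xi_j=\xi_j$ and $\vec n_1\cdot\vec n_2=2x-1$. With $\hat u_j=u_j-\pi J_j$ and $\vec b=-\pi\vec J$, define, up to a constant,

$$\mathcal Q=\frac1\pi\int dt\,\Big[(\hat u_1\vec n_2+\hat u_2\vec n_1)\cdot\vec b-\hat u_1\hat u_2\Big]. \tag{6}$$

Quadratic charges of this kind are familiar from affine Gaudin models [15]. The equations of motion give

$$[\mathcal Q,\psi_1(\xi)]=-i\partial_t\psi_1(N_2\xi)+\hat u_2\,\psi_1(\xi-N_1\xi),$$

and likewise with $1\leftrightarrow2$. The last term vanishes for $\xi=\xi_1$. Therefore $[\mathcal Q,H_B]=-i\partial_tK$, where $K$ is $H_B$ with $\xi_1\to N_2\xi_1$ and $\xi_2\to N_1\xi_2$.

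A total derivative can still leave contact terms in $U$. To control them, we keep successive vertices at least $\delta$ apart. Apart from terms at the initial and final times, integration by parts leaves insertions of

$$\mathcal A=K(t+\delta)H_B(t)-H_B(t+\delta)K(t).$$

Suppose that $l$ vertices, including the two in $\mathcal A$, lie within a distance of order $\delta$ and fuse to an operator of dimension $\Delta$. Their contribution scales as $\delta^{\,l/2+\Delta-2}$, so only three cases can survive.

(i) $l=2$, $\Delta\le1$. The terms in the identity and in $J_j$ cancel because the $N_j$ are symmetric. The operators $e^{\pm i(\varphi_1-\varphi_2)}$ have a coefficient proportional to $(N_2\xi_1)\cdot\xi_2-\xi_1\cdot(N_1\xi_2)=0$. The coefficient of $\vec J$ is proportional to $|\xi_1|^2\,\vec n_1\times\vec n_2+|\xi_2|^2\,\vec n_2\times\vec n_1$, which vanishes because $|\xi_1|=|\xi_2|$.

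(ii) $l=3$, $\Delta=1/2$. Reverse the order of the vertices and of their separations. This preserves the leading Coulomb-gas coefficient and the spin factor $S^\pm S^\mp S^\pm$, but changes the sign of $\mathcal A$. The terms cancel in pairs.

(iii) $l=4$, $\Delta=0$. The same argument applies if we also conjugate every vertex, which restores the spin factor.

Thus $\mathcal Q$ commutes with $U$ up to terms at the initial and final times. It also commutes with $\hat n$, and hence with $W$.

To use this conservation law, we need the action of $W$ at long wavelengths. Order the vertices of its Keldysh expansion in time. They fall into bursts, separated by intervals in which both branches have transferred the same charge. Each burst is neutral under $Q_1$ and $Q_2$. Within a burst the integrand oscillates at frequencies that are non-zero even multiples of $v$, or odd multiples of $v$ shifted by $\pm\epsilon$. None of these vanishes for $|\epsilon|<v$. A burst therefore has an operator product expansion in the currents, with coefficients analytic in $\epsilon$. Between bursts the spin relaxes at a rate of order $T_B$.

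On longer time scales $W$ consequently has the derivative expansion

$$W\simeq{\rm T}\exp\int dt\,\Big[F(\hat u_1,\hat u_2)+\vec\Theta(\hat u_1,\hat u_2)\cdot\vec b+\dots\Big]. \tag{7}$$

The currents $J_j$ enter through $\hat u_j$ because a constant $J_j$ is equivalent to a shift of $u_j$. The omitted terms are quadratic in $\vec b$, are total derivatives, or have dimension at least three. Terms at the initial and final times do not affect this bulk density.

Consider states with $Q_1=Q_2=0$ and small energy $k$. On them an integrated operator of dimension $\Delta$ is of order $k^{\Delta-1}$. We write $\mathcal Q=\mathcal Q_0+\mathcal Q_1$ and $e^{-tF}W=W_0+W_1+\dots$, where the subscript is the order in $k$. The leading terms are

$$\mathcal Q_0=-\vec m\cdot\vec Q,\qquad W_0=e^{-\pi\vec\Theta\cdot\vec Q},\qquad \vec m=u_1\vec n_2+u_2\vec n_1 .$$

The second equation is our definition of $\vec\Theta$. Since $\mathcal Q_0$ and $W_0$ commute, $\vec\Theta$ is parallel to $\vec m$. We set

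$$\vec\Theta=\tfrac14\phi\,\vec m,\qquad \rho=\tfrac12|\vec m|=\sqrt{x\epsilon^2+sv^2},\qquad\theta=\rho\phi .$$

The next order is degenerate perturbation theory. Let $P$ project onto $\vec m\cdot\vec Q=0$, where $W_0=1$. The spectral projector of $\mathcal Q$ that tends to $P$ as $k\to0$ commutes with $W$. In its range, $\mathcal Q$ and $e^{-tF}W-1$ reduce at first order to $P\mathcal Q_1P$ and $PW_1P$. These two operators must therefore commute.

Both are integrals of quadratic forms in three independent, equally normalized Abelian currents: the fluctuating parts of $(\hat u_1-\hat u_2)/2$, $(\hat u_1+\hat u_2)/2$ and $\vec b\cdot\vec m/(\sqrt2|\vec m|)$. No other operator occurs, because in $SU(2)_1$ the transverse product $J^+J^-$ is proportional to the square of the longitudinal current, up to a derivative. On one-boson states each operator is proportional to $k$ times the matrix of its quadratic form. From (6) and (7), these matrices are

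$$\begin{pmatrix}1&0&\sqrt2\rho_v\\0&-1&\sqrt2\rho_\epsilon\\ \sqrt2\rho_v&\sqrt2\rho_\epsilon&0\end{pmatrix},\qquad
\begin{pmatrix}F_{vv}&F_{v\epsilon}&\theta_v/\sqrt2\\F_{v\epsilon}&F_{\epsilon\epsilon}&\theta_\epsilon/\sqrt2\\ \theta_v/\sqrt2&\theta_\epsilon/\sqrt2&c\end{pmatrix}.$$

Subscripts $v$ and $\epsilon$ denote derivatives, and $c$ is unknown. Commuting Hessians are the usual condition for commuting flows of hydrodynamic type [16]. Here the condition reads

$$\begin{aligned}
\rho_\epsilon\theta_v-\rho_v\theta_\epsilon&=2F_{v\epsilon},\\
\rho_vF_{vv}+\rho_\epsilon F_{v\epsilon}-\theta_v/2&=c\rho_v,\\
\rho_vF_{v\epsilon}+\rho_\epsilon F_{\epsilon\epsilon}+\theta_\epsilon/2&=c\rho_\epsilon .
\end{aligned}$$

We eliminate $c$ from the last two equations, use the first to remove $\theta_v$, and divide by $s$. In terms of $\phi$ this leaves

$$x\epsilon\,\phi_v-sv\,\phi_\epsilon=2F_{v\epsilon}, \tag{8}$$

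$$v\,(x\epsilon\,\phi+\rho^2\phi_\epsilon)=xv\epsilon\,(F_{vv}-F_{\epsilon\epsilon})-[x\epsilon^2+(1+s)v^2]F_{v\epsilon}. \tag{9}$$

These equations are linear, and contain neither $T_B$ nor $\lambda$. By $SU(2)$ covariance, each order of $F$ and $\phi$ in $T_B$ is a polynomial in $\vec n_1\cdot\vec n_2$, and so in $s$. Thus (8) and (9) hold at $s=0$ and $s=1$ as well.

The boundary condition comes from the limit $v\to\infty$ at fixed $T_B$ and $w=v-\epsilon$. The phases $e^{\mp iu_1t}$ then bind the $\psi_1$ and $\psi_1^\dagger$ vertices into pairs of size $1/u_1$. Larger clusters are suppressed by $T_B/u_1$, and each pair reduces to its c-number contraction.

A pair on one Keldysh branch is local and neutral. A pair straddling both branches flips the spin on both, which requires the two spins to agree. The net $Q_2$ on the two branches then agrees too, so the exchange phases of the pair with the $\psi_2$ vertices cancel. What remains is a free-fermion correlator of the $\psi_2$ vertices. The expansion is therefore identical to that of a non-interacting resonant level with two tunneling rates $T_B$. The Levitov–Lesovik formula [17] gives, for every $x$,

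$$F\to\int_{-w}^\infty\frac{dE}{2\pi}\ln\frac{E^2+T_B^2e^{2\lambda}}{E^2+T_B^2}
=T_B(e^\lambda-1)+\sum_{n\ge1}\frac{(-1)^nT_B^{2n}(e^{2n\lambda}-1)}{2\pi n(2n-1)\,w^{2n-1}}. \tag{10}$$

This fixes the leading singularity of each order as $\epsilon\to v$.

These conditions determine $F$ uniquely. Its term of order $T_B^N$ is homogeneous of degree $1-N$ in $(v,\epsilon)$ and analytic for $|\epsilon|<v$. It is even in $\epsilon$, because (2) is invariant under $\phi_\sigma\to-\phi_\sigma$, $S^+\leftrightarrow S^-$.

Take the difference of two solutions at order $T_B^N$, and keep the lowest power of $s$ in $(F,\phi)$. Its coefficient obeys (8) and (9) with $s=0$. By (8), $\epsilon\phi-2F_\epsilon$ is independent of $v$. It has degree $-N$ and is regular at $\epsilon=0$, so it vanishes. Then (9) becomes

$$v\epsilon\,(F_{vv}-3F_{\epsilon\epsilon})=(v^2+\epsilon^2)F_{v\epsilon}. \tag{11}$$

Inserting $F=\sum_ja_jv^{1-N-2j}\epsilon^{2j}$ gives

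$$(j+1)\left(j+\tfrac12-\tfrac N4\right)a_{j+1}=\left(j+\tfrac{N-1}2\right)\left(j+\tfrac N4\right)a_j .$$

For $N=1$ the solution is a constant. For $N\ge2$ it is a multiple of

$$v^{1-N}\,{}_2\tilde F_1\!\left(\tfrac{N-1}2,\tfrac N4;\tfrac12-\tfrac N4;\epsilon^2/v^2\right),$$

where the regularized hypergeometric function also covers $N=2,6,10,\dots$. This diverges as $w^{1-N}$ with a non-zero coefficient. The difference of two solutions has no such term, by (10), and so it vanishes. The same argument, applied to the highest power of $\ln T_B$, shows that no logarithms occur.

It remains to exhibit a solution. Its form is suggested by the WKB periods of related integrable boundary problems [15,18,19], but we verify it directly. Define

$$p=x+sz,\qquad R=v^2-z\epsilon^2+g^2\,\frac{\sqrt z\;p}{z-1},$$

$$\mathcal L[h]=-\frac1{2\pi i}\int_C\frac{dz}{z\sqrt{z-1}}\,\big(h-h|_{g=0}\big).$$

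The contour $C$ starts at $z=0$, circles $z=1$ counterclockwise and returns, leaving $z=v^2/\epsilon^2$ outside. The root $\sqrt{z-1}$ is positive for $z>1$. For small $g$ the expansion in $g^2$ converges on $C$. We claim that (8) and (9) are solved by the pair

$$f(g)=g+\mathcal L[R^{1/2}],\qquad \phi(g)=-2\mathcal L[zR^{-1/2}/p]. \tag{12}$$

Their derivatives are

$$f_{v\epsilon}=v\epsilon\,\mathcal L[zR^{-3/2}],\qquad f_{vv}-f_{\epsilon\epsilon}=\mathcal L\big[((1+z)R-v^2+z^2\epsilon^2)R^{-3/2}\big],$$

$$\phi_v=2v\,\mathcal L[zR^{-3/2}/p],\qquad \phi_\epsilon=-2\epsilon\,\mathcal L[z^2R^{-3/2}/p].$$

Equation (8) follows at once from $p=x+sz$. For (9) we use the identity

$$2z(z-1)\partial_zR=-2z(z-1)\epsilon^2+\frac{sz^2-(1+2s)z-x}{p}\,(R-v^2+z\epsilon^2).$$

The right side of (9) minus the left side is then

$$xv\epsilon\,\mathcal L\big[(2zR-2z(z-1)\partial_zR)R^{-3/2}\big].$$

Including the measure, the integrand is $4\partial_z(\sqrt{z-1}\,R^{-1/2})$. The values of $\sqrt{z-1}\,R^{-1/2}$ at the ends of $C$ do not depend on $g$, so the expression vanishes.

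As $w\to0$, the contour is pinched between $z=1$ and $z\approx1+2w/v$. The coefficient of $g^{2n}$ in $f$ then reduces to a beta integral:

$$-\binom{1/2}{n}\frac{\Gamma(2n-1)\,(2w)^{1-2n}}{\Gamma(n+\frac12)\Gamma(n-\frac12)}=\frac{(-1)^n\,w^{1-2n}}{2\pi n(2n-1)} .$$

This matches (10). Each order of (12) is also polynomial in $s$, and even and analytic in $\epsilon$. By linearity and uniqueness,

$$F(\lambda)=f(T_Be^\lambda)-f(T_B), \tag{13}$$

and $\phi$ is the corresponding difference.

We now set $\epsilon=0$ and collapse $C$ onto the real axis. The pole at $z=1$ has residue $g$, and cancels the first term of $f$. With $z=r^2$, the cuts give the elliptic integral

$$f(g)=\frac2\pi\int_0^1\frac{dr}{r\sqrt{1-r^2}}\Big[v-{\rm Re}\sqrt{v^2-g^2y(r)}\Big],\qquad y(r)=\frac{r(x+sr^2)}{1-r^2}. \tag{14}$$

Equations (13) and (14) are our main result. They have the same structure as the Laughlin statistics of [7]: the $k$th cumulant of the backscattered charge per unit time is $(e/4)^k(T_B\partial_{T_B})^kf(T_B)$. Since $I/V$ depends only on $V/T_B$ and $x$, the noise is

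$$\langle I^2\rangle=-\frac e4\,T_B\partial_{T_B}I=\frac e4\,(VG-I) \tag{15}$$

for every tunneling matrix. Both (1) and (15) have the prefactor $e^*/[2(1-d)]$, where $e^*$ is the tunneling charge and $d$ the dimension of the tunneling operator.

To evaluate (15), we use $y$ as the integration variable in (14), which gives

$$\frac{I_B}{I_0}=\frac12\int_0^1\frac{dq}{\sqrt{1-q}}\;\Omega\!\left(\frac{qv^2}{T_B^2}\right),\qquad \Omega(y)=\frac1{\sqrt{1-r^2}}\frac{d\ln r}{d\ln y}. \tag{16}$$

Because $y(r)$ is monotonic, this is analytic for all $T_B>0$.

We can check the result in several limits. For weak backscattering, expanding (12) at $\epsilon=0$ gives

$$f(g)=g+\sum_{n\ge1}\frac{(-1)^ng^{2n}v^{1-2n}}{\sqrt\pi\,n!\,(2n-1)}\sum_{k=0}^n\binom nk x^{n-k}s^k\,\frac{\Gamma(k+\frac n2)}{\Gamma(k+\frac{1-n}2)} . \tag{17}$$

The first term describes Poissonian tunneling, with $\langle I^2\rangle\approx(e/4)I_B$.

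For strong backscattering and $x>0$, $\Omega$ is an even function, with $\Omega=1-(4-x)y^2/(2x^3)+\dots$. Hence

$$I\approx I_0\,\frac{4(4-x)}{15x^3}\Big(\frac v{T_B}\Big)^4,\qquad \langle I^2\rangle\approx eI .$$

The half-filled level is completely reflected. Moreover, $F$ equals $4v\lambda/\pi$ plus a series in $e^{-4\lambda}$, so only whole electrons cross the contact. Neither property was an input, and together they are a stringent test of (14).

When only one species tunnels, $x=0$, we find instead a series in $y^{2/3}$, with $\Omega=\frac13(1-\frac16y^{2/3}+\dots)$. The low-voltage backscattered conductance is $e^2/6h$, and the total conductance including the filled levels is $\frac73e^2/h$. A plateau at this value has been discussed for the anti-Pfaffian in [12]. The corrections to $F$ form a series in $e^{-4\lambda/3}$, so the current leaking off the plateau is carried by charges $e/3$. For small non-zero $x$, the plateau persists in the window $x^{3/4}\ll v/T_B\ll1$.

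When both species tunnel equally, $x=1$, the terms with odd $n$ in (17) vanish. The rest sum to

$$F(\lambda)=\int_0^v\frac{dE}\pi\,\ln\!\left[1+\frac{e^{4\lambda}-1}{1+4E^4/T_B^4}\right]. \tag{18}$$

The statistics of this non-Abelian contact is then that of independent electrons, reflected with probability $1/(1+4E^4/T_B^4)$. The charge $e/4$ emerges at high voltage because the integral grows as $(e^{4\lambda})^{1/4}$.

Equation (11) can also be tested directly at order $T_B^2$, for $\epsilon>v$. The solution that is regular at $v=0$ and has the threshold pole $1/(2\pi|w|)$ of the free level is

$$\frac{T_B^2(e^{2\lambda}-1)}{2\epsilon}\;{}_2F_1\!\left(\tfrac12,\tfrac32;1;v^2/\epsilon^2\right).$$

For $v\ll\epsilon$ it predicts a pair-tunneling rate $T_B^2/2\epsilon$. Second-order perturbation theory gives a pair amplitude $|\xi_1|^2\int_0^\infty d\tau\,\tau^{-1/2}e^{-\epsilon\tau}$. The golden-rule rate is $2\pi$ times its square, in agreement.

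The argument does not extend to arbitrary temperature $T$, but (7) gives the first correction. For $T\ll T_B,v$, only the terms linear in the currents contribute at order $T$. They are Gaussian, with $\int dt\,\langle J(t)J(0)\rangle=T/\pi$. At $\epsilon=0$ the generating function of the backscattered charge changes by

$$\delta F=\frac{\pi T}8\left(2F_v^2+sv^2\phi^2\right). \tag{19}$$

The second term is thermal noise of the neutral modes, converted into charge noise by the contact. At strong backscattering, (12) gives $\phi\to0$ for $x>0$ and $v\phi=-2F_v$ for $x=0$. In both cases (19) reproduces the Johnson–Nyquist noise $2T\,\partial_VI_B$.

We have seen that a single conserved charge determines the full zero-temperature counting statistics of a non-Abelian point contact. Relation (15) contains no adjustable parameter, so it can be tested by measuring the noise and the conductance of one device. Tunneling of charge $e/2$ does not in general commute with $\mathcal Q$, and its effect on the crossover remains open, as does the noise at arbitrary temperature.
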